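\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\ra}{\rightarrow}
\newcommand{\hil}{\mathcal H}
\newcommand{\ban}{\mathcal B}
\newcommand{\un}{\mathbb I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\ep}{\hfill$\square$\medskip}

\begin{document}

\title{A Commutator Proof of the Weak Coupling Limits\\
for Repeated Quantum Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a quantum system which interacts with the successive elements of
a chain, each time for a duration $\tau$ and with strength $\lambda$. Attal
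and Joye obtained its effective dynamics in the regimes $\lambda\ra0$, $\tau$
fixed, and $\tau\ra0$, $\lambda^2\tau\ra0$, from a theorem on large powers of
an approximate isometry of a Banach space. We give a short proof of that
theorem, with the same error bounds. An operator commutes with its own powers.
Hence the powers of an approximate isometry almost commute with the isometry,
and are almost block diagonal. One telescoping sum then identifies their
diagonal blocks. The argument needs no logarithm, no change of basis, no
integration or summation by parts and no Gronwall lemma. It yields the
Schr\"odinger and Heisenberg limits from a single statement, and covers the
critical regime $\lambda^2\tau=1$ as well.
\end{abstract}

\section{Introduction}

The subject of this paper is the weak coupling limit of repeated quantum
interactions. A small system meets the elements of a chain of identical
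sub-systems one after the other, and is coupled to each of them during a time
$\tau$ with strength $\lambda$. Since no element is met twice, the reduced
evolution after $k$ interactions is the $k$th power of one operator $A$. This
operator is close to the free evolution $U$ over one time step, which is an
isometry:
\begin{equation}\label{intro1}
A=U(\un+xK)+O(x^2),\qquad x=\lambda^2\tau^2 .
\end{equation}
The main theorem of Attal and Joye, \cite[Theorem 3.1]{aj}, describes $A^k$ for
$k$ of order $1/x$ in a Banach space framework. It states that
\begin{equation}\label{intro2}
U^{-k}A^k=e^{tK^\#}+O(\lambda^2\tau^2+\lambda^2\tau),\qquad t=kx\le t_0,
\end{equation}
where $K^\#$ is the block diagonal part of $K$ with respect to the spectral
projectors of $U$, and it identifies the limit of the generator as $\tau\ra0$.
The difficulty is that $A$ differs from $Ue^{xK^\#}$ by a term of order $x$,
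which is repeated $1/x$ times. Moreover, the gaps in the spectrum of $U$ close
as $\tau\ra0$.

The proof in \cite{aj} has two stages. An approximate logarithm of $A$ is
constructed first, which turns the problem into one in continuous time. The
averaging argument of Davies \cite{d1,d2} is then reworked, with an integration
by parts and Gronwall's lemma, so as to follow the dependence on $\tau$. These
results are reviewed in \cite{bjm}. Vargas \cite{v} extends the limit theorems
to von Neumann algebras, again by passing to continuous time and applying
Davies' theorem. The same averaging problem occurs in quantum Zeno dynamics.
For products of unitary matrices it is treated by power series in \cite{bfgp}.
The shortest arguments known to us are those of \cite{kam,one}, extended to
non-unitary evolutions in \cite{rwa}. They introduce an auxiliary operator,
namely a primitive of the oscillating part of the generator or a solution of a
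commutator equation, and integrate by parts against it. In discrete time one
sums by parts instead, see \cite{t}. Another method is to conjugate the
perturbed generator to block diagonal form, see \cite{et}.

Our goal is to show that none of these constructions is needed. Since $A$
commutes with $A^m$, we have
\begin{equation}\label{intro3}
[U,A^m]=[U-A,A^m]=O(x),
\end{equation}
and this bound does not accumulate with $m$. Thus the off-diagonal blocks of
$A^m$ are $O(x/g)$, where $g$ is the spectral gap of $U$. This is known before
anything else has been proved about the dynamics. Now compare $A^k$ with
$(Ue^{xK^\#})^k$ by the usual telescoping sum. The troublesome term of order
$x$ is off-diagonal, so it reaches the diagonal blocks only after
multiplication by an off-diagonal block of some $A^m$. It therefore costs
$O(x^2/g)$ per step, and $O(x/g)$ in all. This is the entire argument.

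Its ingredients are classical. The telescoping sum is that of the standard
proof of Lie's product formula. Bounding an off-diagonal block by a commutator
divided by a gap is the elementary step behind the theorems of Davis and Kahan
\cite{dk}, and (\ref{intro3}) is a discrete form of the remark that a weak
perturbation almost conserves the free energy. Bounds on the leakage between
spectral subspaces which are uniform in time are also known, see
\cite{kam,et,sz}. What we have not found in the literature is the use of
(\ref{intro3}) as an a priori estimate from which the effective dynamics
follows. The limit theorems themselves are due to Attal and Joye.

We also replace the assumption that the interaction is off-diagonal by a
weaker parity assumption. The Heisenberg evolution at any temperature then
becomes a special case of the theorem, and requires no expansion of its own.
The description of that evolution by a conditional expectation, and its
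evenness in $\lambda$, appear in \cite{v}.

\medskip

Section 2 recalls the model. Section 3 contains the complete proof of the main
theorem, stated as Theorem \ref{main}, and is independent of the other
sections. The Schr\"odinger and Heisenberg limits are deduced in Section 4, and
the critical regime in Section 5. Section 6 shows on two examples that the
conditions we place on $\tau$ cannot be removed. References to statements of
\cite{aj} follow the numbering of the arXiv version.

\section{The Model}

The small system has a separable Hilbert space $\hil_0$. Each element of the
chain, called a spin, has Hilbert space $\C^{n+1}$ with orthonormal basis
$e_0,\dots,e_n$ and Hamiltonian $h_s=\sum_q\delta_q|e_q\ket\bra e_q|$, where
the $\delta_q$ are real and $\delta_0=0$. With $a_q=|e_0\ket\bra e_q|$, we set
on $\hil_0\otimes\C^{n+1}$
\begin{equation}\label{model}
H(0)=h_0\otimes\un+\un\otimes h_s,\qquad
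W=\sum_{q=1}^n\big(V_q^*\otimes a_q+V_q\otimes a_q^*\big).
\end{equation}

\noindent
{\bf H0:} The operators $h_0=h_0^*$ and $V_1,\dots,V_n$ are bounded on
$\hil_0$. During the $j$th time step, the small system and the $j$th spin
evolve under $u=e^{-i\tau(H(0)+\lambda W)}$, while every other spin evolves
under $e^{-i\tau h_s}$.

\medskip

Let $T(k)$ be the total evolution over $k$ steps, for a chain of any length
$N\ge k$. Let $\Omega=e_0^{\otimes N}$ be the vacuum, and let
$\rho=\sum_q w_q|e_q\ket\bra e_q|$, with
$w_q=e^{-\beta\delta_q}/\sum_l e^{-\beta\delta_l}$, be the Gibbs state of one
spin. Zero temperature corresponds to $w_0=1$. The reduced Schr\"odinger
evolution, and the reduced Heisenberg evolution of a bounded operator $B$ on
$\hil_0$, are
\begin{equation}
\begin{split}
S(k)&=\bra\Omega|T(k)|\Omega\ket,\\
B_\beta(k)&=\mathrm{Tr}_{\rm chain}\big((\un\otimes\rho^{\otimes N})\,
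T(k)^*(B\otimes\un)T(k)\big).
\end{split}
\end{equation}
Both are operators on $\hil_0$.

\section{The Weak Limit in a Banach Space}

We first expand one time step, then estimate large powers, and finally combine
the two. Throughout, $\lambda,\tau>0$, and $O(\cdot)$ refers to the operator
norm.

\subsection{Expansion of One Time Step}

\noindent
{\bf H1:} $H(0)$ and $W$ are bounded operators on a complex Banach space
$\ban$, and $P$ is a bounded projector commuting with $H(0)$. There is a
bounded operator $J$ such that
\begin{equation}
JH(0)=H(0)J,\qquad JW=-WJ,\qquad JP=PJ=P.
\end{equation}

In \cite{aj} it is assumed that $W=PWQ+QWP$, with $Q=\un-P$. In that case
{\bf H1} holds with $J=P-Q$.

Let $H_P(0)$ be the restriction of $H(0)$ to $P\ban$, let
$W(s)=e^{is\tau H(0)}We^{-is\tau H(0)}$, and define on $P\ban$
\begin{equation}\label{defs}
\begin{split}
&A=Pe^{-i\tau(H(0)+\lambda W)}P,\qquad U=e^{-i\tau H_P(0)},\\
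&K(\tau)=-\int_0^1ds_1\int_0^{s_1}ds_2\;PW(s_1)W(s_2)P .
\end{split}
\end{equation}
We also set $x=\lambda^2\tau^2$ and
$M(\tau)=\sup_{|s|\le\tau}\|e^{isH(0)}\|$.

\begin{lem}\label{onestep}
Assume {\bf H1}. For $x\le t_0$ and $M(\tau)\le M$,
\begin{equation}\label{exp}
A=U(\un+xK(\tau))+O(x^2),\qquad K(\tau)=O(1),
\end{equation}
with constants depending only on $t_0$, $M$, $\|P\|$ and $\|W\|$. Moreover,
$K(\tau)=-\frac12PW^2P+O(\tau)$ for $\tau$ in any bounded interval.
\end{lem}

\pf The Dyson series reads
\[
e^{-i\tau(H(0)+\lambda W)}=e^{-i\tau H(0)}\sum_{m\ge0}(-i\lambda\tau)^m\Theta_m,
\]
where $\Theta_0=\un$ and $\Theta_m$ is the integral of $W(s_1)\cdots W(s_m)$
over $0\le s_m\le\dots\le s_1\le1$. Thus $\|\Theta_m\|\le(M^2\|W\|)^m/m!$.
Since $J$ anticommutes with each $W(s)$,
\[
P\Theta_mP=PJ\Theta_mP=(-1)^mP\Theta_mJP=(-1)^mP\Theta_mP .
\]
The odd terms therefore vanish and $A=U\sum_m(-x)^mP\Theta_{2m}P$, which gives
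(\ref{exp}). The last claim follows from $W(s)=W+O(\tau)$. \ep

\subsection{Powers of an Approximate Isometry}

In this subsection $U$, $A$ and $K$ are bounded operators on an arbitrary
Banach space. We assume that $U$ is an isometry given by a finite sum
$U=\sum_jz_j\Pi_j$, where the $\Pi_j$ are bounded projectors with
$\sum_j\Pi_j=\un$ and, for some $0<g\le2$,
\[
|z_j|=1,\qquad \Pi_j\Pi_l=0\quad\mbox{and}\quad|z_j-z_l|\ge g
\quad\mbox{for } j\ne l .
\]
We write $X^\#=\sum_j\Pi_jX\Pi_j$, and call $X$ diagonal if $X=X^\#$, that is,
if $X$ commutes with all the $\Pi_j$. If $Y$ is diagonal, then
$(XY)^\#=X^\#Y$ and $(YX)^\#=YX^\#$.

\begin{prop}\label{powers}
Let $x>0$, and let $\kappa$ be an upper bound for $\sum_j\|\Pi_j\|$, for
$\|K\|$ and for $x^{-2}\|A-U(\un+xK)\|$. For every $k\in\N$ with $kx\le t_0$,
\begin{equation}
\big\|U^{-k}A^k-e^{kxK^\#}\big\|\le c\,x/g,
\end{equation}
where $c$ depends only on $\kappa$ and $t_0$.
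\end{prop}

\pf We may take $k\ge1$, so that $x\le t_0$. All constants below depend only
on $\kappa$ and $t_0$; note that $\|X^\#\|\le\kappa^2\|X\|$. The operator
$D=Ue^{xK^\#}$ is diagonal and $D^k=U^ke^{kxK^\#}$. As $U$ is an invertible
isometry, we have to show that $A^k-D^k=O(x/g)$. By assumption,
\begin{equation}\label{close}
A=U+O(x),\qquad D=U+O(x),\qquad (A-D)^\#=O(x^2).
\end{equation}
In particular, $\|A^m\|$ and $\|D^m\|$ are at most $(1+O(x))^k=O(1)$ for
$0\le m\le k$.

Since $A$ commutes with $A^m$,
\[
(z_j-z_l)\,\Pi_jA^m\Pi_l=\Pi_j[U,A^m]\Pi_l=\Pi_j[U-A,A^m]\Pi_l .
\]
Dividing by $z_j-z_l$ and summing over $j\ne l$, we get
\begin{equation}\label{off}
A^m=(A^m)^\#+O(x/g),\qquad 0\le m\le k .
\end{equation}
Multiply this by $A-D=O(x)$, take diagonal parts and use (\ref{close}):
\[
\big(A^m(A-D)\big)^\#=(A^m)^\#(A-D)^\#+O(x^2/g)=O(x^2/g).
\]
The diagonal part of the identity
$A^k-D^k=\sum_{m<k}A^m(A-D)D^{k-1-m}$ is therefore
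\[
(A^k)^\#-D^k=\sum_{m=0}^{k-1}\big(A^m(A-D)\big)^\#D^{k-1-m}
=O(kx^2/g)=O(x/g).
\]
Together with (\ref{off}) for $m=k$, this proves the claim. \ep

\subsection{The Two Perturbative Regimes}

We return to the operators (\ref{defs}), and add the second hypothesis of
\cite{aj}.

\medskip

\noindent
{\bf H2:} $H_P(0)=\sum_{j=0}^rE_jP_j$, where $r$ is finite, the $E_j$ are
distinct real numbers, and the $P_j$ are non-zero bounded projectors, of any
rank, with $P_jP_l=0$ for $j\neq l$ and $\sum_jP_j=P$. For the values of $\tau$
under consideration, $U$ is an isometry of $P\ban$.

\medskip

The spectral projectors $\Pi_j$ of $U$ are obtained by adding up the $P_j$
which share the same value of $e^{-i\tau E_j}$. The operation $\#$ refers to
these projectors. We denote by $g(\tau)$ the smallest distance between two
distinct eigenvalues of $U$, with $g(\tau)=2$ if there is only one.

\begin{thm}\label{main}
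Assume {\bf H1} and {\bf H2}, and fix $t_0,M<\infty$. There is a constant $c$
such that, whenever $k\in\N$, $t=k\lambda^2\tau^2\le t_0$ and $M(\tau)\le M$,
\begin{equation}\label{bound}
\Big\|e^{itH(0)/(\lambda^2\tau)}\big[Pe^{-i\tau(H(0)+\lambda W)}P\big]^{k}
-e^{tK(\tau)^\#}\Big\|\le c\,\frac{\lambda^2\tau^2}{g(\tau)}
\end{equation}
on $P\ban$. Moreover, there is $\tau_0>0$ such that the following holds, with
constants $c$ independent of $\lambda$, $\tau$ and $k$.

\smallskip
A) The left side of (\ref{bound}) is at most
$c(\lambda^2\tau^2+\lambda^2\tau)$ when $\tau$ ranges over any set on which
$M(\tau)$ and $\min(\tau,1)/g(\tau)$ are bounded. Every single value of $\tau$
is such a set, and so is the interval $]0,\tau_0]$.

\smallskip
B) For $\tau\le\tau_0$, the spectral projectors of $U$ are the $P_j$, and
\begin{equation}
\Big\|e^{itH(0)/(\lambda^2\tau)}\big[Pe^{-i\tau(H(0)+\lambda W)}P\big]^{k}
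-e^{-t(PW^2P)^\#/2}\Big\|\le c(\tau+\lambda^2\tau).
\end{equation}
\end{thm}

\noindent
{\bf Remarks:}\\
i) Parts A) and B) are the two parts of \cite[Theorem 3.1]{aj}. There,
$G_P(\tau)$ denotes the coefficient of $\lambda^2$ in $A$, so that
$K(\tau)^\#=e^{i\tau H(0)}G_P(\tau)^\#/\tau^2$.\\
ii) The range of $\tau$ in part A) is left implicit in \cite{aj}, where small
$\tau$ and fixed $\tau$ are treated. Both cases are covered here, and the
values $e^{-i\tau E_j}$ need not be distinct. Section 6 shows that some
restriction on the range is necessary.\\
iii) If $H(0)$ is self-adjoint on a Hilbert space, then $M(\tau)=1$ and
(\ref{bound}) holds with one constant for all $\tau>0$.

\medskip

\pf The case $k=0$ is trivial, and otherwise $x\le t_0$. On $P\ban$ we have
$e^{itH(0)/(\lambda^2\tau)}=U^{-k}$, and
$\sum_j\|\Pi_j\|\le\sum_j\|P_j\|$. By Lemma \ref{onestep}, Proposition
\ref{powers} applies with $\kappa$ independent of $\lambda$ and $\tau$. This is
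(\ref{bound}).

The bound in A) follows from $1/\min(\tau,1)\le1+1/\tau$. Choose $\tau_0\le1$
such that $\tau_0|E_j-E_l|\le\pi$ for all $j,l$. For $\tau\le\tau_0$,
\[
M(\tau)\le e^{\|H(0)\|},\qquad
|e^{-i\tau E_j}-e^{-i\tau E_l}|\ge\tfrac2\pi\,\tau\,|E_j-E_l| .
\]
Hence the spectral projectors of $U$ are the $P_j$, and $\tau/g(\tau)$ is
bounded on $]0,\tau_0]$. Part B) now follows from A), from
$K(\tau)=-\frac12PW^2P+O(\tau)$, and from the inequality
$\|e^X-e^Y\|\le\|X-Y\|\,e^{\max(\|X\|,\|Y\|)}$. \ep

\section{Schr\"odinger and Heisenberg Representations}

We now check that both reduced evolutions of Section 2 are instances of
Theorem \ref{main}. For an operator $X$ on $\hil_0\otimes\C^{n+1}$, let
$X_{pq}=\bra e_p|X|e_q\ket$, an operator on $\hil_0$, and let
$\E(X)=\sum_qw_qX_{qq}$.

\subsection{Markov Property}

The following reduction is standard, see \cite{aj,bjm}.

\begin{lem}\label{markov}
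Under {\bf H0}, $S(k)=(u_{00})^k$ and $B_\beta(k)=\mathcal A^k(B)$, where
$\mathcal A(B)=\E\big(u^*(B\otimes\un)u\big)$.
\end{lem}

\pf Let $u_j$ denote $u$ acting on the small system and the $j$th spin. The
free evolution of the $l$th spin commutes with $u_j$ for $j\ne l$. In the
product $T(k)$, move it to the far right when it occurs before step $l$, and to
the far left when it occurs after step $l$. This gives
$T(k)=F'u_k\cdots u_1F$, where $F$ and $F'$ are products of free evolutions of
spins. They act on the chain only, fix $\Omega$ and commute with
$\rho^{\otimes N}$, so they drop out of $S(k)$ and $B_\beta(k)$. The $k$th spin
now occurs in $u_k$ only. Taking its expectation replaces $u_k$ by $u_{00}$ in
$S(k)$, and $u_k^*(B\otimes\un)u_k$ by $\mathcal A(B)$ in $B_\beta(k)$. We
conclude by induction on $k$. \ep

\subsection{The Effective Generators}

In the Schr\"odinger picture we take $\ban=\hil_0\otimes\C^{n+1}$, the
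operators (\ref{model}), $P=\un\otimes|e_0\ket\bra e_0|$ and $J=2P-\un$. Then
{\bf H1} holds, $P\ban\simeq\hil_0$, $H_P(0)=h_0$, $A=u_{00}$, and
\begin{equation}
-\tfrac12PW^2P=-\tfrac12\sum_{q=1}^nV_q^*V_q=:\Gamma_0 .
\end{equation}

In the Heisenberg picture we take for $\ban$ the space of bounded operators on
$\hil_0\otimes\C^{n+1}$, and use in place of $H(0)$, $W$, $P$, $J$ the maps
\begin{equation}
\begin{split}
&\mathbf H(0)X=-[H(0),X],\qquad \mathbf WX=-[W,X],\\
&\mathbf PX=\E(X)\otimes\un,\qquad \mathbf JX=JXJ .
\end{split}
\end{equation}
We have $[H(0),X]_{qq}=[h_0,X_{qq}]$, so $\mathbf P$ commutes with
$\mathbf H(0)$. We have $(JXJ)_{qq}=X_{qq}$ and $J(B\otimes\un)J=B\otimes\un$,
so $\mathbf{PJ}=\mathbf{JP}=\mathbf P$. The other two relations of {\bf H1}
follow from $JH(0)J=H(0)$, $JWJ=-W$ and $J^2=\un$. The range of $\mathbf P$ is
identified with the bounded operators on $\hil_0$, where $\mathbf H(0)$ acts as
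$-[h_0,\cdot]$. Since
$e^{-i\tau(\mathbf H(0)+\lambda\mathbf W)}X=u^*Xu$, the operator $A$ of
(\ref{defs}) is $\mathcal A$. We write $\mathbf K(\tau)$ for the corresponding
$K(\tau)$. The only non-zero blocks of $W$ are $W_{q0}=V_q$ and
$W_{0q}=V_q^*$, $q\geq 1$. Hence
$\Gamma_\beta:=-\frac12\mathbf P\mathbf W^2\mathbf P$ is given by
\begin{equation}
\begin{split}
\Gamma_\beta(B)&=-\tfrac12\,\E\big([W,[W,B\otimes\un]]\big)\\
&=\sum_{q=1}^nw_0\big(V_q^*BV_q-\tfrac12\{V_q^*V_q,B\}\big)
+\sum_{q=1}^nw_q\big(V_qBV_q^*-\tfrac12\{V_qV_q^*,B\}\big),
\end{split}
\end{equation}
where $\{\cdot,\cdot\}$ is the anticommutator.

Suppose that $h_0=\sum_a\epsilon_a\pi_a$ has finite spectrum, the $\pi_a$ being
its spectral projectors. Then $-[h_0,\cdot]$ is diagonalizable, with
eigenprojector $B\mapsto\sum_{\epsilon_b-\epsilon_a=E}\pi_aB\pi_b$ for the
eigenvalue $E$. In both pictures the free evolution is isometric, so {\bf H2}
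holds and $M(\tau)=1$. Lemma \ref{markov} and Theorem \ref{main} give the
following.

\begin{cor}
Assume {\bf H0}, and let $h_0$ have finite spectrum. The estimates below hold
uniformly for $t=k\lambda^2\tau^2\le t_0$ and $\|B\|\le1$, with $\#$ referring
to $e^{-i\tau h_0}$ and to $e^{i\tau[h_0,\cdot]}$ respectively. For fixed
$\tau$,
\begin{equation}
\begin{split}
e^{ik\tau h_0}S(k)&=e^{tK(\tau)^\#}+O(\lambda^2),\\
e^{-ik\tau[h_0,\cdot]}B_\beta(k)&=e^{t\mathbf K(\tau)^\#}(B)+O(\lambda^2).
\end{split}
\end{equation}
For $\tau$ small, $\#$ does not depend on $\tau$ and
\begin{equation}
\begin{split}
e^{ik\tau h_0}S(k)&=e^{t\Gamma_0^\#}+O(\tau+\lambda^2\tau),\\
e^{-ik\tau[h_0,\cdot]}B_\beta(k)&=e^{t\Gamma_\beta^\#}(B)+O(\tau+\lambda^2\tau).
\end{split}
\end{equation}
\end{cor}

\noindent
{\bf Remarks:}\\
i) These are the limits of Corollaries 3.2, 3.3, 4.1 and Theorem 4.1 of
\cite{aj}. For fixed $\tau$, the time parameter there is $k\lambda^2$, so the
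generators there are $\tau^2K(\tau)^\#$ and $\tau^2\mathbf K(\tau)^\#$.\\
ii) In Section 3 of \cite{aj}, $\Gamma_0$ is printed with $V_qV_q^*$. The
correct order is $V_q^*V_q$, as in Section 5 of that paper.

\section{The Critical Regime $\lambda^2\tau=1$}

This is the scaling of Attal and Pautrat \cite{ap}, which is treated in
\cite{aj} by means of Chernoff's theorem. Here $x=\tau$, so the free evolution
is itself a perturbation of order $x$ of the identity. Proposition
\ref{powers} is then needed with one block only, in which case it reduces to
Lie's classical argument. Hypothesis {\bf H2} plays no role.

\begin{thm}
Assume {\bf H1}, and let $L=-iH_P(0)-\frac12PW^2P$. For $\lambda^2\tau=1$ and
$t=k\tau\le t_0$, we have $A^k=e^{tL}+O(\tau)$. In particular, under {\bf H0}
and for $\|B\|\le1$,
\begin{equation}
S(k)=e^{t(-ih_0+\Gamma_0)}+O(\tau),\qquad
B_\beta(k)=e^{t(i[h_0,\cdot]+\Gamma_\beta)}(B)+O(\tau).
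\end{equation}
\end{thm}

\pf We may assume $k\ge1$, so that $x=\tau\le t_0$ and
$M(\tau)\le e^{t_0\|H(0)\|}$. Lemma \ref{onestep} gives
$A=\un+\tau L+O(\tau^2)$. Apply Proposition \ref{powers} with the identity as
the isometry, $K=L$ and $g=2$. \ep

This contains Theorems 5.2 and 5.3 of \cite{aj}, with convergence in norm.

\section{Two Examples}

We finally show that neither of the two conditions on $\tau$ in part A) of
Theorem \ref{main} can be dropped. Both examples satisfy the hypotheses of
\cite{aj}.

\medskip

\noindent
{\bf Approach of a resonance.} Let $\ban=\C^3$ with orthonormal basis
$f_0,f_1,f_2$, let $P$ be the orthogonal projector on the span of $f_0,f_1$,
and let
\[
H(0)=\mathrm{diag}(0,1,0),\qquad
W=|f_0+f_1\ket\bra f_2|+|f_2\ket\bra f_0+f_1| .
\]
For $\tau\notin2\pi\mathbb Z$, $K(\tau)^\#$ is the diagonal $K_d(\tau)$ of the
$2\times2$ matrix $K(\tau)$. Suppose that the bound in A) held with one
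constant for all small $\lambda$ and all $\tau\ne2\pi$ near $2\pi$. Letting
$\tau\ra2\pi$ with $x$ and $k$ fixed, we would get
$A^k=e^{tK_d(2\pi)}+O(x)$ at $\tau=2\pi$. But there $U=\un$, so (\ref{bound})
gives $A^k=e^{tK(2\pi)}+O(x)$. Taking $x=t/k$ and $k\ra\infty$, for every
$0<t\le t_0$, we would conclude that $K(2\pi)=K_d(2\pi)$. This is false, since
\[
\bra f_0|K(2\pi)f_1\ket=-\int_0^1(1-s)e^{-2\pi is}\,ds=\frac{i}{2\pi}.
\]

\noindent
{\bf Unbounded free evolution.} Let $\ban=\C^2$ and
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
H(0)=\begin{pmatrix}0&0\\0&i\end{pmatrix},\qquad
W=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Here $U=1$, $g(\tau)=2$ and $M(\tau)=e^\tau$. The number $K(\tau)$ is negative,
because $PW(s_1)W(s_2)P=e^{\tau(s_1-s_2)}$ on $P\ban$. For $\lambda<1/2$, the
eigenvalues of $-i(H(0)+\lambda W)$ are
$\nu_\pm=\frac12(1\pm\sqrt{1-4\lambda^2})$, and
\[
A=\frac{\nu_+e^{\tau\nu_-}-\nu_-e^{\tau\nu_+}}{\nu_+-\nu_-}.
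\]
Take $k=1$, $\lambda=\tau^{-2}$ and $\tau\ra\infty$. Then $\lambda^2\tau^2$ and
$\lambda^2\tau$ tend to zero and $0<e^{tK(\tau)}\le1$, whereas
$A\sim-\tau^{-4}e^\tau$ is unbounded.

\end{document}
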